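\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nb}{\overline{n}}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\epsilon}
\newcommand{\Cap}{{\cal C}}

\begin{document}

\title{Offset charges and the compressibility of insulating boson chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove bounds on the zero-temperature density response of a disordered chain of interacting bosons, modeled by quantum rotors with random offset charges. The Josephson couplings have a distribution $\propto J^{g-1}$ with $g<1$, which makes the chain insulating. Neither decimation nor a hard-core approximation is used. The bounds revise the real-space renormalization group (RG) classification of the insulators in two ways. (i) The chain is incompressible {\em if and only if} all offsets are integers. Offsets in multiples of $1/3$, for which the RG predicts a Mott glass, give a compressible state. (ii) A fourth type of insulator exists, with infinite compressibility and a gap that closes only as a power of the length. We also prove that the compressibility is finite and nonzero for regular offset distributions, and infinite for mixed integer and half-integer offsets.
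\end{abstract}

\maketitle

Disorder can localize interacting bosons without opening a gap, and the resulting insulators are told apart by their response to a chemical potential. A generic random potential is expected to give a compressible Bose glass~\cite{FWGF,GS}. With exact particle-hole symmetry one finds instead an incompressible Mott glass~\cite{GLO,AKPR04,BPS,SH}. Altman, Kafri, Polkovnikov and Refael unified these cases in one dimension using a real-space RG~\cite{AKPR08,AKPR10,RA}. They obtained three insulators: a Mott glass for zero offset charges, a random-singlet glass for offsets $0$ and $1/2$, and a Bose glass for generic offsets. They also concluded that rational offsets always lead to one of the first two~\cite{AKPR08}. This conclusion is at odds with the argument of Weichman and Mukhopadhyay that random hopping generates a random potential once exact particle-hole symmetry is lost~\cite{WM}. Neither argument is a proof. The rigorous results we know of concern other questions, such as the decay of correlations at zero offset~\cite{KP} and Lieb-Schultz-Mattis constraints~\cite{YW}.

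In this paper we settle the issue at strong disorder, and show that the list of three insulators is incomplete. We study the open chain of $L$ rotors
\be
H=\sum_j\frac{U_j}{2}(\hat n_j-\nb_j)^2-\sum_jJ_j\cos(\varphi_{j+1}-\varphi_j)-\mu\hat N,
\label{model}
\ee
where $\hat N=\sum_j\hat n_j$ and all parameters are independent. The offsets, taken modulo one, have an arbitrary distribution $\nu$. The Josephson couplings have the density
\be
G(J)=gJ^{g-1},\qquad 0<J<1,\quad 0<g<1 .
\label{G}
\ee
The charging energies lie in $(0,1]$, take arbitrarily small values with positive probability, and satisfy $\ov{1/U}<\infty$. An overline denotes a disorder average. These assumptions cover the scaling distributions of Ref.~\cite{AKPR08} in the region $g<1$, which every insulating RG trajectory enters. The chain is indeed an insulator. On a ring, a phase twist can be moved onto the weakest bond, where its mean cost is $O(L^{-1/g})=o(1/L)$. Hence the stiffness vanishes.

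Let $E(\mu)$ be the ground-state energy. It is concave, with slope $-N(\mu)$. The limit of $\ov{E}/L$ exists by subadditivity, and minus its derivative is the density $\rho(\mu)$. We characterize the insulators by
\be
D(\ep)=\rho(\ep)-\rho(-\ep),\qquad \kappa=\lim_{\ep\to0}\frac{D(\ep)}{2\ep},
\ee
and by the charge gap $\Delta_L$, the distance from $\mu=0$ to the nearest jump of $N(\mu)$. Bounds on $\kappa$ are meant for both the upper and the lower limit. Throughout, $c$ and $C$ are positive constants that depend only on the distributions.

{\em Theorem.} For all sufficiently small $\ep$ the following hold.

(i) If all offsets vanish, $D(\ep)=o(\ep)$.

(ii) If the offsets take only the values $0$ and $1/2$, and $1/2$ occurs, then $D(\ep)\ge c\,\ep^{g}$.

(iii) For every other distribution $\nu$, $D(\ep)\ge c\,\ep$.

(iv) For any $\nu$,
\be
D(\ep)\ge c\,\ep^{2g}\,\nu\big(|\nb-\tfrac12|\le\ep/4\big).
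\label{low}
\ee
If $\nu$ and its translate $\nu_d$ by $d$ satisfy $\|\nu-\nu_d\|_1\le C|d|^a$ for all $d$, with $0<a\le1$, then
\be
D(\ep)\le C\ep^{\,b},\qquad b=a-g(1-a).
\label{up}
\ee

Parts (i)--(iii) show that $\kappa=0$ exactly when there are no offsets. Part (iv) produces the fourth insulator. Part (iii) is the hardest, because it allows discrete offsets. A change of $\mu$ then cannot be absorbed into the disorder, as it is in the usual bounds on densities of states~\cite{Wegner,HM}.

Our analysis uses only ground-state energies, through the second difference
\begin{align}
S(\ep)&=2E(0)-E(\ep)-E(-\ep)\nonumber\\
&=\int_0^\ep[N(\mu)-N(-\mu)]\,d\mu\ \ge0 .
\end{align}
Since $N(\mu)$ is monotone,
\be
\lim_{L\to\infty}\ov{S(\ep)}/L\ \le\ \ep D(\ep)\ \le\ \lim_{L\to\infty}\ov{S(2\ep)}/L .
\label{SD}
\ee
Also, $S(\ep)>0$ exactly when $\Delta_L<\ep$, and in that case $S(2\ep)\ge\ep$. Four exact rules take the place of the decimation steps.

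{\em Rule 1: cutting bonds.} Delete bonds of total strength $v=\sum|J_j|$. Then
\be
E_{\rm cut}-v\le E\le E_{\rm cut}.
\ee
The lower bound follows from the norm of the deleted terms. For the upper bound, use a product of ground states in which each piece has a definite charge. Consequently $|S-S_{\rm cut}|\le2v$, where $S_{\rm cut}$ is a sum of nonnegative contributions from the pieces.

{\em Rule 2: detaching a gapped block.} Suppose that one charge sector of an isolated block lies at least $\Delta$ below all the others. If the bonds attaching the block have total strength $v\le\Delta/2$, then
\be
E_{\rm cut}-2v^2/\Delta\le E\le E_{\rm cut},
\ee
whatever the rest of the chain is. To prove this, let $\Pi$ project on that sector and write $H=H_{\rm cut}+V$. We have $H_{\rm cut}\ge E_{\rm cut}+\Delta(1-\Pi)$, $\|V\|\le v$ and $\Pi V\Pi=0$. For a normalized state with $x=\|(1-\Pi)\psi\|$, this gives $\langle H\rangle-E_{\rm cut}\ge(\Delta-v)x^2-2vx\ge-v^2/(\Delta-v)$.

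{\em Rule 3: adding offsets.} Consider an isolated piece with $m$ sites, capacitance $\Cap=\sum_j1/U_j$ and total offset $\ov N$. At fixed charge $N$, use the variables $n_1+\dots+n_j=-i\partial/\partial\theta_j$, with $j<m$. Completing the square gives the sector energy at $\mu=0$,
\be
E_N=\frac{(N-\ov N)^2}{2\Cap}+R(A).
\label{add}
\ee
Here $A_j=\sum_{i\le j}[\nb_i+(N-\ov N)/(\Cap U_i)]$, and $R(A)$ is the lowest eigenvalue of
\be
q(-i\nabla-A)-\sum_{j<m}J_j\cos\theta_j
\ee
on the torus. The quadratic form is $q(h)=\frac12\sum_{j=1}^mU_j(h_j-h_{j-1})^2$, with $h_0=h_m=0$. Replacing a wave function by its modulus gives the diamagnetic inequality $R(A)\ge R(0)$. The RG rule that offsets add amounts to neglecting the dependence of $R$ on $A$.

{\em Rule 4: changing the disorder distribution.} Divide the chain into consecutive cells, each containing at least one bond, with independent variables of law $P$. Replace $P$ by another law $P+\sigma$ in every cell. Let $\sigma_i$ denote integration against $\sigma$ in cell $i$. Making the replacement one cell at a time, and repeating this inside each resulting term, gives the identity
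\be
\ov{E}^{\,P+\sigma}-\ov{E}^{\,P}=\sum_i\ov{\sigma_iE}+\sum_{i<j}\ov{\sigma_i\sigma_jE}.
\label{exp}
\ee
All remaining cells are averaged with $P$, except that in the double sum the cells to the left of $i$ have law $P+\sigma$.

Let $\lambda_r$ be the weakest bond in the $r-1$ cells between $i$ and $j=i+r$, with $\lambda_1=\infty$. By Rule 1, $E$ is the sum of a term independent of cell $j$, a term independent of cell $i$, and a remainder in $[-\lambda_r,0]$. Only the remainder contributes to $\sigma_i\sigma_jE$. For $x<1$ we have $\sum_r{\rm Prob}(\lambda_r>x)\le\sum_r(1-x^g)^{r-1}=x^{-g}$. Integration over $0<x<y$ yields
\be
\sum_{r\ge1}\ov{\min(\lambda_r,y)}\le y+\frac{y^{1-g}}{1-g}.
\label{sum}
\ee
For bounded $y$ this is at most $Cy^{1-g}$.

We now treat the classes of offsets in turn.

{\bf Zero offsets.} Here Rule 3 gives $E_N\ge E_0+N^2/2\Cap$ for any piece. Its contribution to $S(\ep)$ therefore vanishes if $\Cap\le1/(2\ep)$, and is always at most $\ep^2\Cap$. Cut every bond weaker than $\delta$. Rule 1 gives
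\be
\ov{S}/L\le2\delta^{1+g}+\ep^2\,\ov{U_0^{-1}\,{\bf 1}[\Cap_0>1/(2\ep)]},
\ee
where $\Cap_0$ is the capacitance of the piece containing site $0$ of the infinite chain. Its mean is at most $2\delta^{-g}\,\ov{1/U}$.

Choose $\delta=\ep^\gamma$ with $2/(1+g)<\gamma<1/g$, which is possible because $g<1$. The first term is then $o(\ep^2)$. The probability that $\Cap_0>1/(2\ep)$ tends to zero and $1/U_0$ is integrable, so the second term is also $o(\ep^2)$. With Eq.~(\ref{SD}) this proves (i).

{\bf Integer and half-integer offsets.} Cut again all bonds weaker than $\delta$. At $\mu=0$ every piece is invariant under $n_j\to2\nb_j-n_j$, $\varphi_j\to-\varphi_j$. A piece with an odd number of half-integer sites thus has degenerate ground states of different charge, and contributes at least $\ep$ to $S$.

The pieces have density $\delta^g$ and geometrically distributed lengths $\ell$. If $p>0$ is the fraction of half-integer sites, a piece is odd with probability $[1-\ov{(1-2p)^\ell}]/2$. This tends to $1/2$ as $\delta\to0$. For small $\delta$, therefore,
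\be
\lim_{L\to\infty}\ov S/L\ge\delta^g(\ep/3-2\delta).
\ee
Setting $\delta=\ep/12$ proves (ii).

{\bf Offsets without particle-hole symmetry.} In all remaining cases the support of $\nu$ contains a point $x\ne0,1/2$. By charge conjugation we may take $0<x<1/2$. We first find a block whose charge depends on its Josephson couplings. We then move probability between its two charge states in such a way that the mean energy responds smoothly. Finally, concavity converts this response into a bound on $\kappa$. Combining concavity with a disorder average is an idea familiar from the work of Aizenman and Wehr~\cite{AW}.

{\em Step 1: a block with two charges.} Let $m$ be the smallest integer with $mx>1/2$. Then $1/2<mx<1$. Take $m$ sites with offset $x$ and a common charging energy $U$. If the internal couplings vanish, the unique lowest sector is $N=0$.

Now set all internal couplings to $1/2$ and let $U\to0$. The normalized ground state $\psi$ of the problem with $A=0$ concentrates at $\theta=0$, since its energy tends to the minimum of the potential. Let $\chi$ be a fixed smooth cutoff, equal to one near $\theta=0$ and vanishing near every face $\theta_j=\pm\pi$. The trial state $e^{iA\cdot\theta}\chi\psi$ is single valued, and gives
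\be
0\le R(A)-R(0)\le\frac{\int q(\nabla\chi)\,\psi^2}{\int\chi^2\psi^2}=o(U)
\ee
uniformly in $A$. By Eq.~(\ref{add}), $E_N=U(N-mx)^2/2m+R(0)+o(U)$. For small enough $U$ the unique lowest sector is $N=1$. Fix such a $U$ in the support of the charging energies.

Write $\zeta$ for the offsets and charging energies of the block, and $K$ for its internal couplings. The sector energies depend continuously on these parameters and grow quadratically with $N$. Hence there are a set $Z$ of positive probability, a cube $Q$ and a translate $Q'$ of it in $(0,1)^{m-1}$, and numbers $\Delta,\ep_0>0$ with the following property. For $\zeta\in Z$ and $|\mu|\le\ep_0$, the block has charge $0$ on $Q$ and charge $1$ on $Q'$, with all other sectors at least $\Delta$ higher.

{\em Step 2: a path between the two charges.} Let a cell consist of a block, its two outer bonds, and one spacer site. A chain of length $L$ holds $n=\lfloor(L-1)/(m+1)\rfloor$ cells after its first site. Leftover sites and bonds keep their original distribution.

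Draw $\zeta$ conditioned on $Z$, and the spacer from its usual law. Draw $K$ uniformly in $Q$ and let $K'$ be its translate in $Q'$. Draw $u$ uniformly in $[1,2]^2$. Put $\delta_k=2^{-k}\delta_0$ with $\delta_0=\min(\Delta,1)/10$, and fix an integer $k_*$, to be chosen later. We abbreviate $\delta_*=\delta_{k_*}$. In the space of outer and internal couplings, join the following points by straight segments:
\begin{align}
&(\delta_*u,K)\to\dots\to(\delta_1u,K)\to(\delta_0u,K)\nonumber\\
&\quad\to(\delta_0u,K')\to(\delta_1u,K')\to\dots\to(\delta_*u,K').
\label{path}
\end{align}
The block is nearly isolated at both ends of this path, with charge $0$ at the start and charge $1$ at the end. The middle segment is assigned level $k=0$, and the two segments between $\delta_k$ and $\delta_{k-1}$ have level $k$.

Parametrize segment $\alpha$ linearly by $s\in[0,1]$, in the direction of the path. Let $\pi_\alpha$ be the law of the cell when $s$ is uniform. At level $k$ the outer couplings lie in $[\delta_k,4\delta_k]^2$ and have density at most $\delta_k^{-2}$. Their true density there is at least $g^2(4\delta_k)^{2g-2}$. The laws of $\zeta$ and of the internal couplings are bounded by constant multiples of the true ones. Each point belongs to the support of at most six of the $\pi_\alpha$. It follows that
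\be
\sum_\alpha w_\alpha\pi_\alpha\le P,\qquad w_\alpha=c_0\,\delta_k^{2g},
\ee
for some $c_0>0$ independent of $k_*$.

We can therefore generate the true disorder as follows. With probability $w_\alpha$ a cell receives the label $\alpha$ and is drawn from $\pi_\alpha$. Otherwise it is drawn from the normalized remainder of $P$. Now deform every labeled cell by
\be
s\to s+t/w_\alpha,\qquad |t|\le c_0\delta_*^{2g}/4,
\label{def}
\ee
extending the segments linearly where necessary. Let $\Phi(t,\mu)$ be the mean ground-state energy of the deformed chain, divided by $n$. In each realization the Hamiltonian is affine in $(t,\mu)$. Thus $\Phi$ is jointly concave.

{\em Step 3: the response to the deformation.} We claim that, for $|\mu|\le\ep_0$,
\be
|\Phi(t,\mu)-\Phi(0,\mu)-t(W-\mu)|\le M(t^2+|t|\delta_*^2).
\label{key}
\ee
Here $W$ is independent of $t$ and $\mu$, and $M$ is independent of $t$, $\mu$, $L$ and $k_*$.

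Let $f(s)$ be the energy of the whole chain as a function of $s$ in one cell, with all other variables fixed. On a segment of level $k\ge1$, the outer couplings are at most $5\delta_k$ for $-1/2\le s\le3/2$. Rule 2 then confines $f$ to an interval of length $C\delta_k^2$. Since $f$ is concave,
\be
|f'(s)|\le C\delta_k^2\qquad(-1/4\le s\le5/4).
\label{lip}
\ee
On the middle segment $|f'|\le m$, so Eq.~(\ref{lip}) holds there too.

The deformation changes the law of a cell by $\sigma=\sum_\alpha\sigma^\alpha$. With $\tau=t/w_\alpha$, and before averaging over $\zeta$, $K$, $u$ and the spacer,
\begin{align}
\sigma^\alpha f&=w_\alpha\int_0^1[f(s+\tau)-f(s)]\,ds\nonumber\\
&=t\int_0^1[f(1+\tau y)-f(\tau y)]\,dy .
\label{sig}
\end{align}
By Eq.~(\ref{lip}), this equals $t[f(1)-f(0)]$ up to an error $Ct^2\delta_k^2/w_\alpha\le Ct^2\delta_k^{2-2g}$. These errors are summable over $k$ because $g<1$.

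After averaging, the leading terms telescope along the path. What remains is $t$ times the mean energy difference between its two ends. At each end Rule 2 detaches the block with an error $O(\delta_*^2)$, and the energy of the rest of the chain cancels in the difference. The two block charges differ by one, so the mean difference of the block energies has the form $W-\mu$. Each term of the single sum in Eq.~(\ref{exp}) is therefore $t(W-\mu)+O(t^2+|t|\delta_*^2)$.

For the double sum, take segments $\alpha,\beta$ of levels $k,l$ in cells a distance $r$ apart. By Eq.~(\ref{sig}), $\sigma_i^\alpha\sigma_j^\beta E$ is $t^2$ times an averaged double difference of $E$. Equation~(\ref{lip}), applied in either cell, and Rule 4 give
\be
|\sigma_i^\alpha\sigma_j^\beta E|\le Ct^2\min(\delta_k^2,\delta_l^2,\lambda_r).
\ee
By Eq.~(\ref{sum}), the double sum per cell is at most $Ct^2\sum_{k,l}\delta_{\max(k,l)}^{2(1-g)}\le Ct^2$. This proves Eq.~(\ref{key}).

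{\em Step 4: concavity.} The point $(t,\ep/2)$ lies midway between $(0,\ep)$ and $(2t,0)$. Hence, for $t>0$,
\be
\Phi(0,\pm\ep)\le2\Phi(\pm t,\pm\ep/2)-\Phi(\pm2t,0).
\ee
Add these two inequalities and insert Eq.~(\ref{key}). The terms containing $W$ cancel. Using also $\Phi(0,\ep/2)+\Phi(0,-\ep/2)\le2\Phi(0,0)$, we obtain
\be
\ov{S(\ep)}/n\ge2t\ep-12Mt^2-8Mt\delta_*^2 .
\ee
Let $k_*$ be the first level with $8M\delta_*^2\le\ep$, and take $t=\ep/(24M)$. For small $\ep$, the value $2t$ is within the range allowed by Eq.~(\ref{def}), since $\delta_*^{2g}\ge c\,\ep^g$ and $g<1$. The result is
\be
\ov{S(\ep)}\ge\frac{n\,\ep^2}{48M}
\ee
for every length. This proves (iii).

For offsets in multiples of $1/3$, the RG addition rule never produces a half-integer cluster, and so predicts a Mott glass. Step 1 shows what the rule misses. Two sites with offset $1/3$ hold charge $0$ when weakly coupled and charge $1$ when strongly coupled. In between they are degenerate at $\mu=0$, although their total offset is $2/3$.

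The same crossing excludes the Mott-glass gap $\Delta_L\sim1/\ln L$. On the middle segment of the path, the isolated block is degenerate at some $s_0$, where its contribution to $S$ is at least $\ep$. The contribution remains at least $\ep/2$ for $|s-s_0|\le\ep/(8m)$. If both outer bonds are below $\ep/16$, Rule 1 gives $S>0$ for the whole chain. Each cell independently has this form with probability at least $c\,\ep^{1+2g}$. Thus ${\rm Prob}(\Delta_L\ge\ep)\le\exp(-cL\ep^{1+2g})$.

{\bf Regular and singular offset densities.} To prove Eq.~(\ref{low}), select the even sites whose offset is within $\ep/4$ of $1/2$ and whose two bonds are both below $\ep/16$. In isolation such a site changes its charge at some $|\mu|\le\ep/4$, so it contributes at least $3\ep/4$ to $S$. Cutting its bonds costs at most $\ep/4$. Each selected site therefore adds at least $\ep/2$ to the lower bound on $S$. Averaging gives Eq.~(\ref{low}).

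For Eq.~(\ref{up}), let $F$ be the ground-state energy at $\mu=0$ as a function of the offsets. Let $F_\pm$ be its value at the offsets $\nb_j\pm\ep/U_j$. Completing the square in Eq.~(\ref{model}) gives
\be
S(\ep)=2F-F_+-F_-+\ep^2\sum_j1/U_j .
\ee
The function $F$ has period one in $\nb_j$, and $F-U_j\nb_j^2/2$ is concave in $\nb_j$. The slope of $F$ thus has zero mean and can increase by at most $U_j$ within a period. So $|\partial F/\partial\nb_j|\le U_j$, and shifting one offset by $d=\ep/U_j$ changes $F$ by at most $\ep$.

Apply Eq.~(\ref{exp}) to $F_+$ and $F_-$, with cells made of one site and one bond. At fixed $U_j$, the two single-cell terms add up to
\be
\int[F(y+d)-F(y)]\,(\nu-\nu_{-d})(dy),
\ee
where $y$ is the offset of site $j$. This is at most $C\ep d^a$ in absolute value. Its average is $O(\ep^{1+a})$, because $\ov{U^{-a}}<\infty$.

A pair term can be bounded in two ways. The weakest intermediate bond and the norms of the two signed measures give $C\ep^{2a}\lambda_r$. The slope bound in one cell and the norm in the other give $C\ep^{1+a}$. By Eq.~(\ref{sum}), the pair terms per site total at most
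\be
C\ep^{2a}\sum_r\ov{\min(\lambda_r,\ep^{1-a})}\le C\ep^{1+b}.
\ee
We conclude that $\ov{S(\ep)}\le CL\ep^{1+b}$ for every $L$. This completes the proof of the theorem.

An offset density of bounded variation has $a=b=1$. Parts (iii) and (iv) then give $c\,\ep\le D(\ep)\le C\ep$, the finite and nonzero compressibility of a Bose glass.

Now add to a uniform density any nonzero fraction of a density proportional to $|\nb-1/2|^{a-1}$, with $0<a<1$ and distance measured on the circle. Such a singularity arises, for instance, if a half-integer offset is perturbed by an amount exponentially small in an exponentially distributed distance to a stray charge. The hypothesis of Eq.~(\ref{up}) holds: the region within $2|d|$ of the singularity contributes $O(|d|^a)$ to $\|\nu-\nu_d\|_1$, and so does the integral of $|d|$ times the absolute slope outside it. We obtain
\be
c\,\ep^{a+2g}\le D(\ep)\le C\ep^{\,b}.
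\label{four}
\ee
Suppose that $a+2g<1$ and $b>0$. For any given $a$, both conditions hold when $g$ is small enough. Then $\kappa=\infty$, so the state is neither a Mott glass nor a Bose glass. But $D$ vanishes as a power, whereas the random-singlet glass has $D\sim1/\ln^2(1/\ep)$~\cite{AKPR08,DSF}. This is a fourth insulator.

Its gap is also controlled from both sides. A single selected site forces $\Delta_L<\ep$, and Markov's inequality applies to $S(2\ep)$. For large $L$ these facts give
\begin{align}
{\rm Prob}(\Delta_L\ge\ep)&\le\exp(-cL\ep^{a+2g}),\nonumber\\
{\rm Prob}(\Delta_L<\ep)&\le CL\ep^{\,b}.
\end{align}
The typical gap lies between $L^{-1/b}$ and $L^{-1/(a+2g)}$, up to constants. This excludes the laws $1/\ln L$, $1/L$ and $e^{-c\sqrt L}$ of the three known glasses. Both bounds on the dynamical exponent tend to $1/a$ as $g\to0$, so the exponent is nonuniversal and can be placed arbitrarily close to any value above one.

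In the RG, the offsets of large clusters become uniformly distributed. Here the response is already divergent because of single grains that never join a cluster. Related power-law singularities are known for free particles with binary disorder~\cite{Halperin} and for random dimerized spin chains~\cite{HYBG}. The present chain is interacting, has statistical translation invariance, and has no exact particle-hole symmetry.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Offsets & $D(\ep)$ & $\kappa$\\
\hline
$0$ & $o(\ep)$ & $0$\\
$0,\ 1/2$ & $\ge c\,\ep^g$ & $\infty$\\
any other, e.g.\ $0,\pm1/3$ & $\ge c\,\ep$ & $>0$\\
density of bounded variation & $c\,\ep$ to $C\ep$ & finite, $>0$\\
density $\sim|\nb-1/2|^{a-1}$ & $c\,\ep^{a+2g}$ to $C\ep^{\,b}$ & $\infty$\\
\hline
\end{tabular}
\caption{Proved bounds for $g<1$. The last two rows are special cases of the third. The last row assumes $a+2g<1$ and $b=a-g(1-a)>0$.\label{tab}}
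\end{center}
\end{table}

In summary, we have bounded the density response of the interacting rotor chain for every offset distribution and every $g<1$, with the results listed in Table~\ref{tab}. They confirm the compressibilities assigned in Ref.~\cite{AKPR08} to its three main classes. They disprove its prediction of a Mott glass for nonzero rational offsets, and establish in this regime the compressibility expected from the argument of Ref.~\cite{WM}. They also add an insulator with a power-law divergent compressibility.

Several questions remain open. We have not treated $g\ge1$ or the superfluid transition, and we have not proved the random-singlet scaling laws. Equation~(\ref{four}) brackets the exponent of the fourth insulator without fixing it. For discrete offsets without particle-hole symmetry we have only lower bounds. In particular, Eq.~(\ref{low}) shows that any atom of $\nu$ at $1/2$ makes $\kappa$ infinite when $g<1/2$. We expect such chains to belong to the fourth class when the symmetry is broken, but the required upper bound is not proved here.

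\end{document}
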